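# Muttalib–Borodin ensembles at a critical hard edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Muttalib–Borodin ensemble is a determinantal system of $n$ particles on the half-line, with a repulsion that depends on a parameter $\theta>0$. We study the critical regimes in which the limiting density has a non-generic exponent at the origin. The simplest of them is the transition between a hard and a soft edge. For one-cut analytic potentials the possible exponents are $k\theta/(1+\theta)-1$ with $k$ an integer. For every real $\theta>0$ and every order $k$, we prove that the correlation kernel has a universal multi-scaling limit. The limit is defined by a new Riemann–Hilbert problem, which leads to Lax equations of KP type. This extends the results of Claeys–Kuijlaars for $\theta=1$ and of Wang–Xu for integer $\theta$.

## 1. Introduction

This paper concerns repelling particles that just touch a hard wall. For unitary random matrix ensembles, Claeys and Kuijlaars [5] described this situation by the inhomogeneous Painlevé II equation; see also [10], and [3] for higher order edges. Delvaux [9] found the same equation, through a $4\times4$ Riemann–Hilbert problem (RH problem), for non-intersecting squared Bessel paths tangent to the wall.

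We ask the same question for the ensemble of Muttalib [14] and Borodin [2], with density

$$\frac1{Z_n}\prod_{i<j}(x_j-x_i)(x_j^\theta-x_i^\theta)\prod_{j=1}^n x_j^\alpha e^{-nV_n(x_j)},\qquad x_j>0, \tag{1.1}$$

where $\theta>0$ and $\alpha>-1$. At a generic hard edge the limiting density behaves like $x^{-1/(1+\theta)}$. Borodin computed the local limit there for classical weights. Its universality was proved by Kuijlaars and Molag [12, 13] for integer $1/\theta$, by Wang and Zhang [18] for integer $\theta$, and by Wang [16] for real $\theta$.

When the potential pulls the particles away from the wall, the hard edge turns into a soft edge. Claeys and Romano [6] found this transition in the equilibrium measure of a quadratic potential. For $\theta>1$ the potential $\theta x^2/2-2x$ is critical, and its density behaves like $x^{(\theta-1)/(\theta+1)}$. Wang and Xu [17] obtained the critical kernel for integer $\theta\ge2$, from a model RH problem of size $(\theta+1)\times(\theta+1)$. For irrational $\theta$ no matrix RH problem of finite size is known. To our knowledge, the existence of the critical limit has remained open whenever neither $\theta$ nor $1/\theta$ is an integer.

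Our goal is to settle this problem for all $\theta>0$, together with its analogues of every higher order. We follow the plan of [9]. There the hard edge is unfolded by a square root, as in [10]. The transition is followed with modified $\lambda$-functions, an idea that goes back to [1, 4]. The unfolded model problem is controlled by a vanishing lemma [8, 19], and its constant jumps give a Lax pair.

Three changes are needed here.

- The square root is replaced by the power $\theta/(1+\theta)$. The unfolded problem is then scalar, and its jumps involve a rotation by a possibly irrational angle. Scalar problems with a shift appear in [6, 7, 16, 18].
- The usual positivity proof of the vanishing lemma is replaced by a count of zeros. This is a limiting form of the classical sign-change argument for Chebyshev systems.
- We construct no local parametrices. A normal families argument gives the solvability of the model problem and the convergence at the same time.

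## 2. Statement of results

### 2.1 A new Riemann–Hilbert problem

All powers are principal. Put

$$\gamma=\frac{\theta}{1+\theta},\qquad \zeta_1(z)=(-z)^\gamma,\qquad \zeta_2(u)=-(-u)^{1-\gamma}.$$

The maps $\zeta_1,\zeta_2$ send $\mathbb C\setminus[0,\infty)$ onto two complementary sectors, and

$$\zeta_1(x\pm i0)=\zeta_2(x^\theta\mp i0)=e^{\mp i\pi\gamma}x^\gamma,\qquad x>0.$$

Let $k\ge1$. We call $t=(t_1,\dots,t_k)\in\mathbb R^k$ *admissible* if $t_k\sin(k\pi\gamma)>0$, and we set

$$H(\zeta)=\sum_{m=1}^k t_m\zeta^m,\qquad \Phi(z)=\sum_{m=1}^k t_m\sin(m\pi\gamma)\,z^{m\gamma}.$$

We also need the exponents $a_1=\gamma/2-(1-\gamma)(\alpha+1)$ and $a_2=(1-\gamma)(\alpha-\theta+1/2)$. They satisfy

$$a_1+a_2=-\tfrac12,\qquad \alpha+1-\theta+a_1=\theta a_2. \tag{2.1}$$

**RH problem 2.1.** Given $v\in\mathbb C$, find two functions $P,Q$ with the following properties.

1. $P$ is entire.
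2. For every $\rho>0$ with $\rho^\theta>|v|$, the function
$$Q(u)-\frac{\theta}{2\pi}\left(\int_0^\rho\frac{P(x)x^\alpha}{x^\theta-u}\,dx-\frac1{v-u}\right) \tag{2.2}$$
extends analytically to the disk $|u|<\rho^\theta$.
3. As $z,u\to\infty$, uniformly in $\mathbb C\setminus[0,\infty)$,
$$P(z)=O\big(|z|^{a_1-\gamma}\,|e^{H(\zeta_1(z))}|\big),\qquad Q(u)=O\big(|u|^{a_2-(1-\gamma)}\,|e^{H(\zeta_2(u))}|\big).$$

**Theorem 2.2 (Existence).** *Let $\theta>0$, $\alpha>-1$, and let $t$ be admissible. Then RH problem 2.1 has exactly one solution for each $v$. The function $K(z,v;t):=P(z)$ is entire in $(z,v)$.*

The next theorem describes the dependence on $t$. We write $\partial_m=\partial/\partial t_m$.

**Theorem 2.3 (Lax equations).** *There is a function $\psi(z;t)$, entire in $z$ and smooth in the admissible parameter $t$, such that*

$$\psi=(-z)^{a_1}e^{H(\zeta)}\big(1+y(t)\zeta^{-1}+O(\zeta^{-2})\big),\qquad \zeta=\zeta_1(z),\quad z\to-\infty,$$

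*and $\partial_1K(z,v;t)=\psi(z;t)\psi^\sharp(v;t)$ for some function $\psi^\sharp$. It satisfies*

$$\partial_m\psi=\mathcal B_m\psi\quad(1\le m\le k),\qquad (z\partial_z-a_1)\psi=\gamma\sum_{m=1}^k mt_m\mathcal B_m\psi. \tag{2.3}$$

*Here $\mathcal B_m$ is a monic differential operator in $t_1$ of order $m$, independent of $z$. If $k\geq 2$, then $\mathcal B_2=\partial_1^2+U$ with $U=-2\partial_1y$. If $k\ge3$, then $U$ solves the KP equation*

$$3\partial_2^2U=\partial_1(4\partial_3U-6U\partial_1U-\partial_1^3U).$$

*If $\theta=p/q$ is rational, then also $(-z)^p\psi=\mathcal L\psi$, with $\mathcal L$ an operator of the same kind of order $p+q$.*

### 2.2 Critical asymptotics of the ensemble

The potentials $V$ and $V_n$ are real and continuous on $[0,\infty)$. We make three assumptions.

**(A1)** We have $V(x)/\log x\to\infty$ as $x\to\infty$. On some interval $[0,1+\eta_0]$ we have $V(x)=A(x)+B(x^\theta)$, with $A$ and $B$ real analytic.

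**(A2)** The equilibrium measure $\mu$ of $V$ is supported on $[0,1]$, and

$$\int\log\big|(x-x')(x^\theta-x'^{\,\theta})\big|\,d\mu(x')-V(x)\ \begin{cases}=\ell,&0\le x\le1,\\ <\ell,&x>1.\end{cases} \tag{2.4}$$

Its density is continuous and positive on $(0,1)$. It is asymptotic to positive multiples of $\sqrt{1-x}$ at $1$ and of $x^{\kappa-1}$ at $0$, for some $\kappa>0$.

**(A3)** We have $\sup|V_n-V|/(1+|V|)\to0$, and $V_n(x)=A_n(x)+B_n(x^\theta)$ on $[0,1+\eta_0]$. The real analytic functions $A_n,B_n$ converge to $A,B$ uniformly on a complex neighborhood of $[0,1]$.

The endpoint $1$ is only a normalization. Potentials analytic in $x$ correspond to $B=0$. Allowing $B$ makes the class invariant under $x\mapsto x^\theta$, which exchanges $\theta$ and $1/\theta$.

**Proposition 2.4 (Modified equilibrium measure).** *We have $\kappa=k\gamma$ for an integer $k\ge1$ with $k\gamma\notin\mathbb Z$.*

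*For large $n$ there are $b_n\to1$ and a signed measure $\mu_n$ of mass one on $[0,b_n]$, whose density vanishes like a square root at $b_n$. It satisfies the equality in (2.4) on $[0,b_n]$, with $V_n$ and a constant $\ell_n$. Near the origin there are convergent expansions*

$$\int\log(x-z)\,d\mu_n(x)-A_n(z)=\sum_{m\ge0}h_{n,m}(-z)^{m\gamma},\qquad \pi\mu_n([0,x])=\sum_{m\ge1}h_{n,m}\sin(m\pi\gamma)x^{m\gamma}. \tag{2.5}$$

*The real numbers $h_{n,m}$ converge to the corresponding coefficients $h_m$ for $V$ and $\mu$, and $h_k\sin(k\pi\gamma)>0$.*

We call $m$ *resonant* if $m\gamma\in\mathbb Z$. In that case $x^{m\gamma}=(x^\theta)^{m(1-\gamma)}$ can be moved between $A_n$ and $B_n$. We use this freedom to make $h_{n,m}=0$ for the resonant $m$ with $1\le m<k$. Our scaling assumption is that the limits

$$t_m=\lim_{n\to\infty}n^{1-m/k}h_{n,m},\qquad m=1,\dots,k, \tag{2.6}$$

exist. For $m=k$ this is automatic, and $t$ is admissible. If $V_n=V$, then (2.6) holds with $t_m=0$ for $m<k$.

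Let $p_j,q_j$ be polynomials of degree $j$ with

$$\int_0^\infty p_j(x)q_l(x^\theta)x^\alpha e^{-nV_n(x)}dx=\delta_{jl}.$$

Put

$$L_n(z,v)=\sum_{j=0}^{n-1}p_j(z)q_j(v),\qquad K_n(z,v)=e^{-nA_n(z)-nB_n(v)}L_n(z,v).$$

On $(0,1)$ the ensemble (1.1) is determinantal with kernel $K_n(x,x'^{\,\theta})$ with respect to $x^\alpha dx$ [2]. The following is our main result.

**Theorem 2.5 (Asymptotics of the correlation kernel).** *Let $\theta>0$ and $\alpha>-1$. Assume (A1)–(A3) and (2.6), and put $s=n^{1/\kappa}$. Then*

$$\lim_{n\to\infty}\frac1{s^{\alpha+1}}K_n\Big(\frac zs,\frac v{s^\theta}\Big)=K(z,v;t),$$

*uniformly on compact subsets of $\mathbb C^2$.*

**Remark 2.6 (Smallest particle).** The convergence includes the origin. Hence Hadamard's inequality gives

$$\mathbb P(s\min_jx_j>r)\to\det(I-K)_{L^2((0,r),\,x^\alpha dx)},$$

where the Fredholm determinant is that of the kernel $K(x,x'^{\,\theta};t)$.

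**Remark 2.7 (Hard-to-soft transition).** Up to a dilation, (A1) and (A2) hold with $k=2$ for $V=\theta x^2/2-2x$ if $\theta>1$, and for $V=x^{2\theta}/(2\theta)-2x^\theta$ if $\theta<1$.

For any $V$ with $k\ge2$, take $V_n=V/T_n$ with $T_n=1+\tau n^{1/k-1}$. Then (2.6) holds with $t_1=\tau\gamma^{-\gamma}(1-\gamma)^{\gamma-1}$ and $t_m=0$ for $1<m<k$. Both statements are checked in Section 4.3.

**Remark 2.8 (Scope).** The generic hard edge is $k=1$. The transition in [5] is $\theta=1$, $k=3$, and the one in [17] is $\theta\in\{2,3,\dots\}$, $k=2$. Section 6 shows that every $k$ with $k\gamma\notin\mathbb Z$ occurs. We do not treat supports with several intervals, or the asymptotics of $K$ for large $t$.

### 2.3 About the proof

We work with the kernel directly, so no Christoffel–Darboux formula is needed. Let $w_n=x^\alpha e^{-nV_n}$. For $v$ near $0$, define

$$E_n(u)=\int_0^\infty\frac{L_n(x,v)w_n(x)}{x^\theta-u}dx-\frac1{v-u},$$

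$$P_n(z)=K_n(z,v),\qquad Q_n(u)=\frac\theta{2\pi}e^{n(B_n(u)-B_n(v))}E_n(u). \tag{2.7}$$

This pair satisfies conditions 1 and 2 of RH problem 2.1 in a fixed neighborhood of the origin. Biorthogonality gives $\int L_n(x,v)x^{\theta l}w_n\,dx=v^l$ for $0\le l<n$. Therefore

$$E_n(u)=u^{-n}\left(\int_0^\infty\frac{L_n(x,v)x^{\theta n}w_n(x)}{x^\theta-u}dx-\frac{v^n}{v-u}\right). \tag{2.8}$$

Our task is to show that (2.8) and the bound $\deg L_n(\cdot,v)<n$ turn into condition 3 in the limit.

**Outline of the paper.** Section 3 proves the vanishing lemma, and Section 4 proves Proposition 2.4. Section 5 proves Theorem 2.5, including the solvability of RH problem 2.1 for the values of $t$ that arise there. Section 6 completes the proof of Theorem 2.2. Section 7 proves Theorem 2.3.

## 3. The vanishing lemma

### 3.1 Unfolding the model problem

For $e\in\mathbb C$, we call $(P,Q)$ an *$e$-pair* if it satisfies conditions 1 and 2 with $1/(v-u)$ replaced by $e/(v-u)$. Then $Q$ continues analytically across $(0,\infty)$ from either side, apart from the pole at $v$, and

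$$Q_+(x^\theta)-Q_-(x^\theta)=i\omega(x)P(x),\qquad \omega(z):=z^{\alpha+1-\theta}. \tag{3.1}$$

For any $s>0$, the dilation

$$(P,Q,v)\mapsto\big(s^{-\alpha-1}P(z/s),\ s^{-\theta}Q(u/s^\theta),\ s^\theta v\big) \tag{3.2}$$

maps $e$-pairs to $e$-pairs.

Fix $\beta>0$ with $\max(1,\theta,k\gamma)\,\beta\le\pi/4$. We open a lens by putting

$$\tilde P(z)=P(z)\pm i\,Q(z^\theta)/\omega(z)\qquad\text{for }0<\pm\arg z<\beta, \tag{3.3}$$

and $\tilde P=P$ elsewhere. By (3.1),

$$\tilde P_\pm(x)=\pm i\,Q_\mp(x^\theta)/\omega(x). \tag{3.4}$$

For large $|\zeta|$, define the *unfolded function* $Y$ of the pair by

$$\tilde P(z)=(-z)^{a_1}(e^HY)(\zeta_1(z)),\qquad Q(u)=(-u)^{a_2}(e^HY)(\zeta_2(u)). \tag{3.5}$$

From (2.1) we get $\omega(x)(-x\mp i0)^{a_1}=\pm i(-x^\theta\pm i0)^{a_2}$. Together with (3.4), this shows that $Y$ is analytic across the common boundary of the two sectors. Its only jumps are on the rays $\Gamma^\pm=\zeta_1(\{\arg z=\pm\beta\})$, where

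$$Y_+(\zeta)-Y_-(\zeta)=c_\pm e^{\pm2i\Phi(z)}\,Y(e^{\pm2\pi i\gamma}\zeta),\qquad |c_\pm|=1. \tag{3.6}$$

For large $|z|$ we have $\pm\operatorname{Im}\Phi\ge0$ in the two halves of the lens, and $\pm\operatorname{Im}\Phi\ge c|\zeta|^k$ on $\Gamma^\pm$. In particular, condition 3 is equivalent to $Y=O(1/\zeta)$.

### 3.2 Two auxiliary lemmas

We use the following elementary bound. Let $\Gamma$ be a ray from the origin, or a dilation by a factor at least $1$ of a fixed smooth simple arc starting at the origin. Suppose that $f$ vanishes near the endpoints of $\Gamma$ and that $|f|+|f'|\le e^{-c|w|}$. Then

$$\left|\int_\Gamma\frac{f(w')}{w'-w}dw'\right|\le\frac C{1+|w|}, \tag{3.7}$$

with $C$ independent of the dilation. To see this near $\Gamma$, subtract the value of $f$ at the point nearest to $w$ on a unit subarc around that point. The rest is estimated by absolute values.

**Lemma 3.1.** *Let $R$ be large. Let $Z$ be bounded and analytic in $\{|\zeta|\ge R\}\setminus\Gamma^\pm$, with $Z=O(1/\zeta)$. Assume that its jumps have the form (3.6) plus a term $f$ with $|f|+|f'|\le\varepsilon e^{-c|\zeta|}$. Then*

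$$|Z(\zeta)|\le\frac{C(m+\varepsilon)}{|\zeta|},\qquad m:=\sup_{R\le|\zeta|\le R^2}|Z|.$$

*The choices of $R$ and $C$ are independent of the unimodular constants $c_\pm$, and locally uniform in $t$. Moreover, $Z$ has an asymptotic expansion in powers of $1/\zeta$, uniformly in $\arg\zeta$.*

*Proof.* Let $\chi$ be a smooth radial cutoff, equal to $0$ for $|\zeta|\le R^2/2$ and to $1$ for $|\zeta|\ge R^2$. The Cauchy–Pompeiu formula gives

$$\chi Z(\zeta)=-\frac1\pi\iint\frac{Z\,\bar\partial\chi}{\zeta'-\zeta}\,dA(\zeta')+\frac1{2\pi i}\int_{\Gamma^+\cup\Gamma^-}\frac{\chi\,(Z_+-Z_-)}{\zeta'-\zeta}\,d\zeta'. \tag{3.8}$$

Let $M=\sup|Z|$. The rotated rays $e^{\pm2\pi i\gamma}\Gamma^\pm$ lie in the open sector filled by $\zeta_2$. So Cauchy's inequality bounds both $Z$ and $Z'$ by $CM$ on them, for $|\zeta|\ge R^2/2$. By (3.7),

$$|Z(\zeta)|\le C\big(R^2m+e^{-cR^2}M+\varepsilon\big)/|\zeta|,\qquad|\zeta|\ge R^2.$$

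For large $R$ this implies $M\le C(m+\varepsilon)$, and the bound follows. For the expansion, insert

$$\frac1{\zeta'-\zeta}=-\sum_{l<j}\frac{\zeta'^{\,l}}{\zeta^{l+1}}+\frac{\zeta'^{\,j}}{\zeta^j(\zeta'-\zeta)}$$

in (3.8), and apply (3.7) to the remainder. ∎

**Lemma 3.2.** *Let $(P_n,Q_n)$ be $e_n$-pairs with poles $v_n$, defined on disks that exhaust the plane, with $e_n\to e$ and $v_n\to v$. Suppose they are bounded as $n\to\infty$ on each sufficiently large circle. Then a subsequence converges to an $e$-pair. The convergence is locally uniform for $P_n$. For $Q_n$ it is uniform on closed annuli in $|u|>|v|$, up to the real axis.*

*Proof.* By the maximum principle and Montel's theorem, we may assume that $P_n$ converges. The integral in (2.2) then converges uniformly on closed annuli in $0<|u|<\rho^\theta$, as one sees by deforming the contour. The analytic function (2.2) is therefore bounded on large circles inside $|u|<\rho^\theta$. Apply Montel's theorem to it, and use a diagonal argument in $\rho$. ∎

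### 3.3 Counting zeros

**Lemma 3.3 (Vanishing lemma).** *Let $t$ be admissible, and let $(P,Q)$ be an $e$-pair. Assume that either*

*(a) $e=0$ and $Y=O(\zeta^{-1})$, or*

*(b) $v<0$ and $Y=O(\zeta^{-2})$.*

*Then $P=Q=0$.*

*Proof.* Schwarz reflection preserves the hypotheses. So we may assume that $P$ and $Q$ are real on the negative axis.

*Step 1: the leading term.* Suppose that all coefficients in the expansion of $Y$ vanish. Then Lemma 3.1 applies to $\zeta^jY$ for every $j$, since only $c_\pm$ change. It gives $|Y(\zeta)|\le C(R^2/|\zeta|)^j$ with $C$ independent of $j$. Hence $Y=0$ for $|\zeta|>R^2$, and $P=Q=0$.

Otherwise $Y=y_j\zeta^{-j}(1+O(1/\zeta))$ with $y_j$ real and nonzero. Here $j\ge1$ in case (a), and $j\ge2$ in case (b). We derive a contradiction.

*Step 2: the zeros of $P$.* The argument of $\tilde P_+(x)$ is $-\Phi(x)+O(1)$, which tends to $-\infty$. So there are arbitrarily large $X$ for which $\tilde P_+(X)$ is real. Below, $o(1)$ refers to $X\to\infty$ through such values.

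On the upper semicircle $|z|=X$, write $P=\tilde P\,(1+r)$. Outside the lens $r=0$. Inside it, $r=-iQ(z^\theta)/(\omega\tilde P)$ is a constant times $e^{2i\Phi(z)}(1+o(1))$. By (3.4), $r(X)=\tilde P_-(X)/\tilde P_+(X)=1$. Thus

$$r(z)=e^{2i(\Phi(z)-\Phi(X))}(1+o(1)),\qquad 0\le\arg z<\beta.$$

Since $k\gamma\beta\le\pi/4$, for large $X$ we have on this arc

$$|\operatorname{Re}(\Phi(z)-\Phi(X))|\le\operatorname{Im}(\Phi(z)-\Phi(X)).$$

Hence $|r|\le1+o(1)$ and $\operatorname{Re}r\ge-e^{-\pi/2}+o(1)$.

It follows that the quotient of $P(z)$ by $y_j(-z)^{a_1-j\gamma}e^{H(\zeta_1(z))}$ has positive real part on the semicircle. Its argument is $o(1)$ at both ends. Along the semicircle, $\operatorname{Im}H$ goes from $-\Phi(X)$ to $0$. As $P$ is real, the number $N$ of its zeros in $|z|<X$ satisfies

$$\pi N=\Phi(X)+\pi(a_1-j\gamma)+o(1). \tag{3.9}$$

*Step 3: the winding of $Q$.* Along the upper semicircle from $X^\theta$ to $-X^\theta$, the function $\operatorname{Im}H(\zeta_2(u))$ goes from $\Phi(X)$ to $0$. By (3.5), (3.9) and (2.1), the argument of $Q$ changes there by

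$$-\Phi(X)+\pi\big(a_2-j(1-\gamma)\big)+o(1)=-\pi\big(N+j+\tfrac12\big)+o(1).$$

Let $x_i$ be the points of $(0,X)$ where $P$ changes sign, and put $\Pi(u)=\pm\prod_i(u-x_i^\theta)$. In case (b), include the extra factor $u-v$. Choose the sign so that $\Pi(x^\theta)P(x)\ge0$ on $(0,X)$. In both cases $\deg\Pi\le N+j-1$. Therefore the argument of $\Pi Q$ changes along the semicircle by at most $-3\pi/2+o(1)$. Fix $X$ so large that this change is less than $-\pi$.

Since $P(X)\neq0$, we may take $\rho>X$ with $\Pi(x^\theta)P(x)\ge0$ on $(0,\rho)$. By (2.2),

$$\Pi(u)Q(u)-\frac\theta{2\pi}\int_0^\rho\frac{\Pi(x^\theta)P(x)x^\alpha}{x^\theta-u}dx$$

is analytic in $|u|<\rho^\theta$ and real on the real axis. So $\operatorname{Im}(\Pi Q)\ge-C\operatorname{Im}u$ in the upper half of the disk $|u|\le X^\theta$.

Apply the argument principle to $\Pi Q+i\varepsilon$ on $\{|u|\le X^\theta,\ \operatorname{Im}u\ge\varepsilon^2\}$, with $\varepsilon>0$ small. On the straight side the imaginary part is positive, so the argument changes by less than $\pi$. On the arc it changes by less than $-\pi$. The number of zeros would be negative, which is impossible. ∎

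Case (a) gives the uniqueness in Theorem 2.2.

## 4. Proof of Proposition 2.4

### 4.1 The Riemann surface

Take two copies $\mathcal R_1,\mathcal R_2$ of $\overline{\mathbb C}\setminus[0,1]$, with coordinates $z$ and $u$. Glue the boundary point $x_\pm:=x\pm i0$ of $\mathcal R_1$ to the boundary point $x^\theta\mp i0$ of $\mathcal R_2$. We use the following local coordinates.

- Near $x_\pm$ with $0<x<1$, we use $z$, which is $u^{1/\theta}$ on $\mathcal R_2$.
- Near $1$, we use $\xi=(z-1)^{1/2}$ on $\mathcal R_1$ and $\xi=-(z-1)^{1/2}$ on $\mathcal R_2$.
- Near $0$, we use $\zeta=\zeta_1(z)$ on $\mathcal R_1$ and $\zeta=\zeta_2(u)$ on $\mathcal R_2$.

The result is a compact Riemann surface of genus zero. Let $\sigma$ be its global coordinate with values $0,\infty,-1$ at $0,\infty_1,\infty_2$.

The differential $dz/z=du/(\theta u)=d\zeta/(\gamma\zeta)$ has simple poles at these three points only, with residues $1/\gamma,-1,-1/\theta$. Hence

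$$\frac{dz}z=\frac{\sigma-\sigma_*}{\sigma(1+\sigma)}\,d\sigma,\qquad\sigma_*=-1/\gamma. \tag{4.1}$$

Its zero $\sigma_*$ is the point $z=1$.

Complex conjugation on the two sheets acts as $\sigma\mapsto\bar\sigma$. The cuts form a Jordan curve $\mathcal C$ that meets the real axis at $0$ and $\sigma_*$ only. Its interior is $\mathcal R_2$. Integrating (4.1), we find on $\mathcal R_1$ that

$$z=-c_0\,\sigma\Big(\frac\sigma{1+\sigma}\Big)^{1/\theta},\qquad c_0=\gamma(1-\gamma)^{1/\theta}. \tag{4.2}$$

Up to an affine change of variable, this is the map of Claeys and Romano [6]. We have $\operatorname{Im}\sigma(x_+)<0$, and $\zeta=c_0^\gamma\sigma+O(\sigma^2)$ near $0$.

### 4.2 The modified $\lambda$-function

Write $D=z\,d/dz=\theta u\,d/du=\gamma\zeta\,d/d\zeta$. Let $(A,B)$ be any pair of real analytic functions near $[0,1]$. There is a unique function $F$, analytic near $\mathcal C$ with $F(0)=0$, such that

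$$f_1:=F+DA\ \text{ extends analytically to }\mathcal R_1,\qquad f_2:=DB-F\ \text{ extends analytically to }\mathcal R_2. \tag{4.3}$$

Uniqueness follows from Liouville's theorem, and it implies $F(\bar\sigma)=\overline{F(\sigma)}$. For existence, take counterclockwise contours $\mathcal C_j\subset\mathcal R_j$ close to $\mathcal C$ and put

$$F(\sigma)=-\frac1{2\pi i}\oint_{\mathcal C_1}\frac{\sigma\,DA}{\sigma'(\sigma'-\sigma)}d\sigma'-\frac1{2\pi i}\oint_{\mathcal C_2}\frac{\sigma\,DB}{\sigma'(\sigma'-\sigma)}d\sigma'.$$

In particular, $F$ depends linearly and continuously on $(A,B)$.

Define a signed measure on $[0,1]$ by

$$d\mu_F=-\frac{\operatorname{Im}F(x_+)}{\pi x}\,dx. \tag{4.4}$$

The functions $f_1/z$ and $f_2/u$ vanish at infinity, are bounded near $1$, and have integrable singularities at $0$. Comparing jumps gives

$$f_1(z)=z\int\frac{d\mu_F(x)}{z-x},\qquad f_2(u)=\theta u\int\frac{d\mu_F(x)}{u-x^\theta}. \tag{4.5}$$

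By (4.3), $f_{1,+}(x)+f_{2,-}(x^\theta)=x\frac d{dx}\big(A(x)+B(x^\theta)\big)$. So $\mu_F$ satisfies the equality in (2.4) for some constant. Its mass is $f_1(\infty)$.

For a measure $\nu$ of mass one that satisfies this equality, put

$$g_1(z)=\int\log(x-z)\,d\nu,\qquad g_2(u)=\int\log(x^\theta-u)\,d\nu,\qquad \lambda=\begin{cases}g_1-A&\text{on }\mathcal R_1,\\ \ell+B-g_2&\text{on }\mathcal R_2.\end{cases} \tag{4.6}$$

We apply this to $\mu$ and to measures of the form (4.4). Their logarithmic potentials are continuous, so $\lambda$ is continuous across $\mathcal C$. Hence $\lambda$ is analytic near $\mathcal C$, with an additive period in $2\pi i\mathbb Z$. Its Taylor series in $\zeta$ is real, and $\operatorname{Im}\lambda(x_+)=-\pi\nu([0,x])$. This gives expansions of the form (2.5).

Now take $\nu=\mu$. The second expansion shows that $\kappa=k\gamma$, where $k$ is the first index with $h_k\sin(k\pi\gamma)\ne0$. This coefficient is positive. The function $D\lambda$ has no pole at $\sigma_*$, because $g_1'(z)$ stays bounded as $z\downarrow1$. So $D\lambda$ is the function $F$ of (4.3), and $\mu=\mu_F$. The square root behavior of the density means that

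$$F=F(\sigma_*)-d\,\xi+O(\xi^2),\qquad d>0. \tag{4.7}$$

It remains to choose $b_n$. Let $F^{(b)}$ belong to the pair $(A(bz),B(b^\theta u))$, and let $M(b)$ be the mass of the corresponding measure. Then $M(1)=1$, and $\partial_bF^{(b)}|_{b=1}$ belongs to the pair $(DA,DB)$. Apply $D$ to (4.3) and remove the resulting pole at $\sigma_*$. By uniqueness,

$$\partial_bF^{(b)}\big|_{b=1}=DF-\frac{c_1\sigma}{\sigma-\sigma_*},\qquad c_1=(1+\sigma_*)\frac{dF}{d\sigma}(\sigma_*)\neq0. \tag{4.8}$$

Since $Df_1(\infty)=0$, we get $M'(1)=-c_1\ne0$.

The analogous function $M_n$ for $(A_n,B_n)$ converges to $M$ with its derivatives. So there is a unique $b_n$ near $1$ with $M_n(b_n)=1$, and $b_n\to1$. The corresponding functions $F_n$ converge to $F$ near $\mathcal C$. Let $\mu_n$ be the image of $\mu_{F_n}$ under $x\mapsto b_nx$. It has all the stated properties. ∎

### 4.3 The examples in Remark 2.7

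Let $\theta>1$ and $F=-\theta\sigma^2$. By (4.2), $\sigma=-z/c_0+1/\theta+O(1/z)$ at infinity. So (4.3) holds with $B=0$ and $A=\frac\theta2(z/c_0)^2-2z/c_0$. The mass is $f_2(\infty)/\theta=1$.

At $x_+$, formula (4.2) gives $(1+\theta)\arg(-\sigma)=\pi+\arg(1+\sigma)\in(0,\pi)$. Hence the density (4.4) is positive, and $k=2$. For $x>1$, applying $x\,d/dx$ to the left side of (2.4) gives $-\theta(\sigma_1^2-\sigma_2^2)$. Here $\sigma_1<\sigma_*<\sigma_2<-1$ are the two points over $x$. This is negative, so (A2) holds. The case $\theta<1$ follows by the substitution $x\mapsto x^\theta$.

For $V_n=V/T_n$ we have $M(b_n)=T_n$. Then (4.8) gives

$$T_nF_n=F+(b_n-1)DF+(T_n-1)\frac\sigma{\sigma-\sigma_*}+O\big((T_n-1)^2\big).$$

Thus $h_{n,m}=O(T_n-1)$ for non-resonant $m<k$, and $h_{n,1}=(c_0^{-\gamma}+o(1))(T_n-1)$. Since $c_0^\gamma=\gamma^\gamma(1-\gamma)^{1-\gamma}$, we obtain the stated values of $t_m$.

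## 5. Proof of Theorem 2.5

A dilation by $b_n\to1$ affects neither (2.6) nor the conclusion. So we assume $b_n=1$. Let $\lambda_n,g_1,g_2$ be given by (4.6) for $\mu_n$. Fix a convergent sequence $v_n\to v$, and let $(P_n,Q_n)$ be the pair (2.7) with its pole at $v_n/s^\theta$.

### 5.1 Global parametrix

On $\mathcal R_1$ and $\mathcal R_2$ respectively, define

$$N_1=\Big(\frac\sigma{\sigma-\sigma_*}\Big)^{1/2}\Big(\frac{1+\sigma}\sigma\Big)^{(\alpha+1)/\theta},\qquad N_2=c_0^{\alpha+1-\theta}\,\frac{(1+\sigma)(-\sigma)^{\alpha-\theta+1/2}}{(\sigma-\sigma_*)^{1/2}}.$$

Both functions are analytic. Their only zero is the simple zero of $N_2$ at $u=\infty$. At $x_\pm$ we have $\sigma^{1/2}=\mp i(-\sigma)^{1/2}$, so (4.2) gives

$$\omega(x)N_{1,\pm}(x)=\pm iN_{2,\mp}(x^\theta),\qquad0<x<1. \tag{5.1}$$

Near $0$ we have $N_1\sim C_0(-z)^{a_1}$ and $N_2\sim C_0(-u)^{a_2}$, with the same $C_0>0$ by (5.1). Near $1$ both functions have size $|z-1|^{-1/4}$.

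### 5.2 The transformation $(P_n,Q_n)\mapsto Y_n$

Write $z^{(1)}$ for the point $z\in\mathcal R_1$, and $z^{(2)}$ for the point $z^\theta\in\mathcal R_2$. Put

$$\phi_n(z)=g_1(z)+g_2(z^\theta)-V_n(z)-\ell_n.$$

Near $(0,1]$ this equals $\lambda_n(z^{(1)})-\lambda_n(z^{(2)})$. On $(0,1)$ we have $\phi_{n,\pm}(x)=\mp2\pi i\mu_n([0,x])$.

Since $F_n\to F$, (4.7) shows that a branch of $\lambda_n$ near $1$ has the form

$$\lambda_n=\lambda_n^{\rm ev}(z)-\tfrac23d_n\xi^3(1+O(\xi^2)),\qquad d_n\to d>0, \tag{5.2}$$

with $\lambda_n^{\rm ev}$ analytic in $z$.

Take a thin lens around $[0,1]$ in $\mathcal R_1$, bounded by conjugate smooth arcs $\Delta^\pm$. Near their endpoints the arcs are straight, with $\arg z=\pm\beta$ and $\arg(z-1)=\pm(\pi-\beta)$. The density of $\mu$ is positive. By the Cauchy–Riemann equations we can therefore arrange that $\lim_n\operatorname{Re}\phi_n>0$ on the open arcs. Let $\Delta^0$ be the interval $(1,\infty)$ in $\mathcal R_2$.

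Define $\tilde P_n$ by the formula (3.3) inside this lens, and $\tilde P_n=P_n$ outside it. With $\Lambda_n=C_0s^{-\alpha-1-a_1}e^{n\lambda_n(0)}$, set

$$Y_n=\Lambda_n\,\tilde P_ne^{-n\lambda_n}/N_1\ \text{ on }\mathcal R_1,\qquad Y_n=\Lambda_n\,Q_ne^{-n\lambda_n}/N_2\ \text{ on }\mathcal R_2. \tag{5.3}$$

The factors containing $A_n(z)$ and $B_n(u)$ cancel, so $Y_n$ is defined on both full sheets. By (3.4) and (5.1), it has no jump on $\mathcal C$. It vanishes at $\sigma=\infty$, because $L_n$ has degree less than $n$ in $z$.

Put $\varrho(z)=N_2(z^\theta)/(\omega(z)N_1(z))$. Up to unimodular constants, the jumps of $Y_n$ are

$$e^{-n\phi_n(z)}\varrho(z)\,Y_n(z^{(2)})\ \text{ on }\Delta^\pm,\qquad e^{n\phi_n(x)}\varrho(x)^{-1}\,Y_n(x^{(1)})\ \text{ on }\Delta^0. \tag{5.4}$$

There is no additional singularity at $u=\infty$. Indeed, by (2.8), $u^{n+1}E_n(u)$ is the Cauchy integral of an integrable density in the coordinate $1/u$, plus an analytic function. So near this point $Y_n$ differs from the Cauchy integral of its jump by an analytic function.

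### 5.3 An a priori estimate

We measure the distances to the two edges by

$$\delta_0=n^{1/k}|\sigma|,\qquad\delta_1=n^{1/3}|\sigma-\sigma_*|,\qquad\delta=\min(\delta_0,\delta_1).$$

Fix a small $\eta>0$. For large $n$ and large $\delta$, the exponentials in (5.4) satisfy the following bounds.

- On $\Delta^\pm$ outside a fixed neighborhood of $1$, they are at most $e^{-c\delta_0^k}$. Indeed, (2.5) and (2.6) give $n\operatorname{Re}\phi_n\ge c\delta_0^k-C\delta_0^{k-1}-C|\sigma|\delta_0^k$ near $0$.
- On $\Delta^\pm$ outside a fixed neighborhood of $0$, and on $\Delta^0$ for $x\le1+2\eta$, they are at most $e^{-c\delta_1^3}$. This follows from (5.2).
- On $\Delta^0$ for $x\ge1+\eta$, they are at most $(2+x)^{-cn}$. This follows from the strict inequality in (2.4), the growth of $V$, and (A3).

Let $\Omega\subset\mathcal R_2$ be a thin fixed neighborhood of $[(1+\eta)^\theta,\infty]$.

**Lemma 5.1.** *Let $R$ be large, and put $m_n=\sup\{|Y_n|:R\le\delta\le R^2\}$. Then, for large $n$,*

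$$|Y_n|\le Cm_n/\delta\qquad\text{on }\{\delta\ge R\}\setminus\Omega,$$

*with $C$ independent of $n$.*

*Proof.* Take $R$ so large that the poles coming from $v_n$ lie in $\{\delta\le R/2\}$. Let $M$ be the supremum of $|Y_n|$ on $\{\delta\ge R\}\setminus\Omega$. It is finite, since the jumps there are analytic.

Let $\chi$ be a smooth function of $\delta$, equal to $0$ for $\delta\le R^2/2$ and to $1$ for $\delta\ge R^2$. Formula (3.8) holds for $\chi Y_n$ in the $\sigma$-plane, with contour $\Delta^+\cup\Delta^-\cup\Delta^0$. Its area term is at most $CR^2m_n/\delta$ for $\delta\ge R^2$.

Use a fixed smooth partition of unity to write $\chi$ times the jump as $J_0+J_1+J_2$, according to the three cases above.

Consider a point in the support of $J_0$ or $J_1$. The jump (5.4) evaluates $Y_n$ at a point of the other sheet. In the $\sigma$-plane, the two points have comparable distances to $0$, and comparable distances to $\sigma_*$. The distance from the second point to the contours and to $\Omega$ is at least a fixed multiple of its distance to $\{0,\sigma_*\}$. So Cauchy's inequality applies to $Y_n$ there. Also $\varrho^{\pm1}$ is bounded on these supports, with derivative $O(1/\operatorname{dist}(\sigma,\{0,\sigma_*\}))$.

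In the variables $n^{1/k}\sigma$ and $n^{1/3}(\sigma-\sigma_*)$ respectively, we therefore have

$$|J_i|+|J_i'|\le CMe^{-c\delta_i},\qquad i=0,1,$$

and $J_i=0$ for $\delta_i\le R^2/2$. By (3.7), these two terms contribute at most $Ce^{-cR^2}M/\delta$. Outside $\Omega$, the term $J_2$ contributes at most $Ce^{-cn}M/(1+|\sigma|)$. Thus, for large $n$,

$$|Y_n|\le C\big(R^2m_n+e^{-cR^2}M\big)/\delta\qquad\text{on }\{\delta\ge R^2\}\setminus\Omega.$$

The constants do not depend on $R$. For large $R$ we get $M\le Cm_n$, and the lemma follows. ∎

Put $e_n=1/\max(1,m_n)$. Then $|e_nY_n|\le C/\delta$ in the region of the lemma. Starting from an arbitrary subsequence, we pass to one along which $e_n\to e\in[0,1]$.

### 5.4 The limit at the origin

Let $(\hat P_n,\hat Q_n)$ be the image of $e_n(P_n,Q_n)$ under (3.2). It is an $e_n$-pair with pole $v_n$, on disks that exhaust the plane. We have $s^\gamma=n^{1/k}$. In the local coordinate $\zeta$, (2.6) gives

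$$n\big(\lambda_n(n^{-1/k}\zeta)-\lambda_n(0)\big)\to H(\zeta)$$

locally uniformly. Now use (2.1), (5.3) and the behavior of $N_1,N_2$ at $0$. They show that the unfolded function of $(\hat P_n,\hat Q_n)$ equals

$$(1+o(1))\,e_nY_n(n^{-1/k}\zeta), \tag{5.5}$$

locally uniformly in $\zeta$.

By Lemmas 5.1 and 3.2, a subsequence converges to an $e$-pair $(P,Q)$ whose unfolded function is $O(1/\zeta)$. If $e=0$, this pair vanishes by Lemma 3.3. In that case (5.5) shows that $e_nY_n\to0$ uniformly on $R\le\delta_0\le R^2$.

### 5.5 The limit at the point $1$

Put $w=(nd_n)^{2/3}(z-1)$ and

$$\big(\check P_n(w),\check Q_n(w)\big)=e_n\Lambda_n\,n^{-1/6}e^{-n\lambda_n^{\rm ev}(z)}\big(P_n(z),\ Q_n(z^\theta)/\omega(z)\big).$$

Then $\check P_n$ is analytic, and $\check Q_{n,+}-\check Q_{n,-}=i\check P_n$ on the real line. Here $\delta$ is comparable to $|w|^{1/2}$, and $\operatorname{Re}w^{3/2}\le0$ inside the lens.

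Lemma 5.1 and (5.2) bound both functions on large circles. The proof of Lemma 3.2 then gives a subsequential limit $(\check P,\check Q)$. The function $\check P$ is entire, $\check Q$ has the jump $i\check P$ on $\mathbb R$, and

$$\check P=O\big(|w|^{-3/4}|e^{-\frac23w^{3/2}}|\big),\qquad\check Q=O\big(|w|^{-3/4}|e^{\frac23w^{3/2}}|\big).$$

The classical positivity argument [8] now applies. The product $\overline{\check P(\bar w)}\,\check Q(w)$ is $O(|w|^{-3/2})$ in both half-planes. So both of its boundary values have integral zero. Subtracting them gives $\int_{\mathbb R}|\check P|^2=0$.

Hence $\check P=0$ and $\check Q$ is entire. It is bounded in the left half-plane, with $\log|\check Q(ix)|\le C-c|x|^{3/2}$. A nonzero bounded analytic function in a half-plane has a convergent logarithmic integral. So $\check Q=0$.

We conclude that $e_nY_n\to0$ uniformly on $R\le\delta_1\le R^2$.

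### 5.6 Conclusion

Suppose that $e=0$. Then $e_nm_n=1$ for large $n$, whereas Sections 5.4 and 5.5 give $e_nm_n\to0$. So $e>0$, and $(P,Q)/e$ solves RH problem 2.1. This solution is unique by Lemma 3.3.

The original subsequence was arbitrary. Hence

$$s^{-\alpha-1}K_n(z/s,v_n/s^\theta)\to K(z,v;t)$$

locally uniformly in $z$. As this holds for every convergent sequence $v_n\to v$, the convergence is locally uniform on $\mathbb C^2$. In particular, the limit is entire. ∎

## 6. Proof of Theorem 2.2

Section 5 proves the theorem for every $t$ that arises from some sequence $V_n$. Two symmetries reduce the general case to this one.

First, the dilation (3.2) replaces $t_m$ by $s^{-m\gamma}t_m$. So it is enough to realize one value of $t_k$, with the other parameters arbitrary.

Second, let $m$ be resonant. Then $\zeta_1(z)^m$ and $\zeta_2(u)^m$ are polynomials, and they agree for $z=x$, $u=x^\theta$. Hence

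$$(P,Q)\mapsto e^{-\tau\zeta_2(v)^m}\big(e^{\tau\zeta_1^m}P,\ e^{\tau\zeta_2^m}Q\big)$$

maps solutions to solutions and replaces $t_m$ by $t_m+\tau$. So we may assume that $t_m=0$ for resonant $m$.

We construct the potentials from their functions $F$. Consider the unit vector

$$\mathbf e(\sigma)=\frac{\sigma^k(\sigma-\sigma_*)}{|\sigma^k(\sigma-\sigma_*)|}$$

on the arc $\{x_+:0<x<1\}$. It extends continuously to the endpoints, with values $e^{-ik\pi\gamma}$ and $\pm i$. Neither value is real. A partition of unity therefore gives a continuous function $G$ on the closed arc, real at both ends, with $\operatorname{Im}(\mathbf eG)<0$ throughout. Extend $G$ to $\mathcal C$ by reflection.

By Walsh's theorem [15, Ch. II], every continuous function on a Jordan curve is a uniform limit of rational functions with poles off the curve. After approximating and symmetrizing, we may assume that $G$ is a real rational function. Put $F=\sigma^k(\sigma-\sigma_*)G$. The density (4.4) is then positive, and it has the endpoint behavior in (A2) with $\kappa=k\gamma$. Multiply $F$ by a positive constant so that the mass is one.

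Next add to $F$ a small real combination of $\sigma,\dots,\sigma^{k-1}$, so that the coefficient of $\zeta^m$ becomes $\gamma m\,t_mn^{m/k-1}$ for $m<k$. Divide by the resulting mass, which tends to $1$. Call the result $F_n$.

Define $f_1,f_2$ by (4.5). The functions $f_1-F$ and $f_2+F$ have no jump on $(0,1)$, are bounded at its endpoints, and vanish at $0$. So they equal $DA$ and $DB$ for real analytic $A,B$ with $A(0)=B(0)=0$. The same construction for $F_n$ gives $A_n\to A$ and $B_n\to B$, by linearity.

By (4.7), the strict inequality in (2.4) holds on some interval $(1,1+\eta_0]$. Beyond this interval, continue $V$ so that (A1) and (2.4) hold, and continue $V_n-V$ as a constant. Then (A1)–(A3) hold and $b_n=1$. Since $F_n=\sum_m\gamma m\,h_{n,m}\zeta^m$, condition (2.6) holds with the prescribed $t_1,\dots,t_{k-1}$. ∎

## 7. Proof of Theorem 2.3

The definition of an $e$-pair does not involve $t$. Once differentiability is known, the Lax equations follow from uniqueness, as for Baker–Akhiezer functions [11].

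**Lemma 7.1.** *Fix $e$, $v$ and a polynomial $S$. Suppose that for every admissible $t$ there is an $e$-pair $\Psi$ with unfolded function $Y=S+O(1/\zeta)$. Then $\Psi$ and the coefficients in the expansion of $Y$ are continuous in $t$ and have partial derivatives. The derivative $\partial_m\Psi$ is a $0$-pair with unfolded function $\zeta^mY+\partial_mY$. Here $\partial_mY=O(1/\zeta)$, and its expansion is obtained by differentiating term by term.*

*Proof.* The expansion of $Y$ exists by Lemma 3.1, applied to $Y-S$. Let $t'\to t$, and mark the corresponding objects by primes. Put

$$Z=Y'-Y,\qquad\varepsilon=|t'-t|+\sup_{R\le|\zeta|\le R^2}|Z|.$$

The jumps of $Z$ have the form (3.6) at $t'$, plus a term of size $O(|t'-t|e^{-c|\zeta|})$. By Lemma 3.1, $|Z|\le C\varepsilon/|\zeta|$.

The $0$-pair $(\Psi'-\Psi)/\varepsilon$ has, with respect to $t$, the unfolded function

$$\frac{e^{H'-H}-1}\varepsilon\,Y+e^{H'-H}\frac Z\varepsilon.$$

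By Lemma 3.2, a subsequence converges to a $0$-pair with unfolded function $\dot HY+\dot Z$. Here $\dot H=\lim(H'-H)/\varepsilon$ and $\dot Z=\lim Z/\varepsilon=O(1/\zeta)$.

If $\dot H=0$, then $\dot Z=0$ by Lemma 3.3. This contradicts the definition of $\varepsilon$. So $\varepsilon=O(|t'-t|)$, which proves continuity.

The difference quotients in the direction $t_m$ are now bounded. Each of their limit points is a $0$-pair with unfolded function $\zeta^mY+O(1/\zeta)$. By Lemma 3.3 there is only one such pair, so the derivative exists. The expansion coefficients are the moments of the densities in (3.8). The statements about them follow by dominated convergence. ∎

Apply the lemma to the solution of RH problem 2.1, and write its unfolded function as $\psi^\sharp(v)/\zeta+O(\zeta^{-2})$. Then $\partial_1(P,Q)$ is a $0$-pair with unfolded function $\psi^\sharp(v)+O(1/\zeta)$.

By Lemma 3.3(b), $\psi^\sharp(-1)\ne0$. So there is a $0$-pair $\Psi_0$ with unfolded function $1+O(1/\zeta)$. Let $\psi$ be its first component. Lemma 3.3(a) gives $\partial_1K=\psi(z)\psi^\sharp(v)$ for all $v$.

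Let $\Psi_j$ denote the $0$-pair with unfolded function $Y_j\sim\zeta^j+\sum_{l\ge1}y_{j,l}\zeta^{-l}$. These pairs exist by induction, since $\Psi_{j+1}=\partial_1\Psi_j-y_{j,1}\Psi_0$. Lemmas 7.1 and 3.3 give

$$\partial_m\Psi_j=\Psi_{m+j}+\sum_{l=1}^my_{j,l}\Psi_{m-l}.$$

Comparing expansions expresses each $\partial_my_{j,l}$ as a polynomial in the coefficients $y_{j',l'}$. So all these coefficients, and all $\Psi_j$, are smooth in $t$. We put $y=y_{0,1}$.

The unfolded function of $\partial_1^j\Psi_0$ starts with $\zeta^j$. By Lemma 3.3, these derivatives form a basis of the $0$-pairs whose unfolded function is a polynomial plus $O(1/\zeta)$. This gives $\partial_m\Psi_0=\mathcal B_m\Psi_0$.

The unfolded function of $(\partial_2-\partial_1^2)\Psi_0$ is $-2\partial_1y+O(1/\zeta)$, which identifies $\mathcal B_2$. If $k\ge3$, the operator $\partial_3\mathcal B_2-\partial_2\mathcal B_3+[\mathcal B_2,\mathcal B_3]$ annihilates $\Psi_0$. It is therefore zero. This is the standard Lax form of the KP equation.

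The dilation (3.2) and uniqueness give $Y_0(c\zeta;t)=Y_0(\zeta;ct_1,\dots,c^kt_k)$ for $c>0$. Differentiating at $c=1$ yields the second equation in (2.3).

Finally, if $\theta=p/q$, then $p+q$ is resonant. So multiplication by $\zeta^{p+q}$ preserves $0$-pairs. It multiplies the first component by $(-z)^p$, and this gives the operator $\mathcal L$. ∎
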